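# A change-of-basis proof of the matroidal characterization of network-error detecting codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prasad and Rajan proved that an acyclic network has a scalar linear β-error detecting code over a field if and only if it is a matroidal β-error detecting network for a matroid representable over that field. We give a two-step proof that uses the received symbols, rather than the errors, as coordinates. The representing matrix then consists of the local coding coefficients, and no transfer matrix has to be computed or reconstructed. The proof also applies to networks with cycles. We further show that a condition used in the original proof is missing from the printed definition and cannot be omitted.

## 1. Known results and what is new

Dougherty, Freiling and Zeger [2] showed that a network with a scalar linear solution is matroidal for a representable matroid. Kim and Médard [3] proved the converse. Prasad and Rajan [1, Theorem 2] extended this equivalence to the edge-error model of Yeung and Cai [7], with arbitrary sources and demands. Thomas and Rajan [4] proved an analogue for index codes.

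I know of no earlier proof of the Prasad–Rajan theorem simpler than the original. That proof writes each edge symbol in terms of messages and errors, using the transfer matrix of [5]. These expressions are the extended global encoding kernels of [6]. It then needs:

- a rank lemma characterizing decodability;
- a recursion for the columns of the transfer matrix;
- for the converse, an induction giving triangular form, a normalization of rows and columns, and a second induction factoring the message block;
- explicit matrices for the contractions, in both directions.

**What is new.**

1. Section 3 proves the whole theorem by one change of basis and rank–nullity, in place of all the steps above. The field, the demands, and the size and rank of the matroid are as in [1]. No result of [1] is used.
2. The proof does not use an ordering of the edges, so it extends to networks with cycles (Section 5).
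3. Condition (B2), as displayed in [1], omits a requirement that the proof there verifies in one direction and uses in the other. We state (B2) with this requirement. Section 4 shows that the theorem is false without it, and determines exactly what the displayed version characterizes.

The matroid attached to a code is the one constructed in [1]. Reading local coefficients from a span condition is the idea of [3]. The simplification lies in the choice of basis. Numbering and quotations refer to the arXiv version of [1], which I have not compared with the journal text.

## 2. Definitions and statement

A *network* is a finite acyclic directed multigraph with edge set $E$, together with a set $\mu$ of $n$ messages, each generated at some node, and a set of sinks. Sink $t$ demands $D_t\subseteq\mu$ and has incoming edge set $E_t$. For an edge $e$, let $\operatorname{In}(e)\subseteq\mu\cup E$ consist of the messages generated at its tail and the edges entering its tail. Note that $e\notin\operatorname{In}(e)$.

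Fix a field $\mathbb F$ and an integer $0\le\beta<|E|$, and put $N=n+|E|$.

### Codes

A *scalar linear code* $k$ is a choice of coefficients $k_{de}\in\mathbb F$ for $e\in E$ and $d\in\operatorname{In}(e)$. Write $y_m$ for the value of message $m$, and $y_e$ for the symbol received at the head of edge $e$. The error on $e$ is the received symbol minus the transmitted one:

$$
z_e=y_e-\sum_{d\in \operatorname{In}(e)}k_{de}\,y_d. \tag{1}
$$

We regard the $y_d$ and $z_e$ as linear forms on $V=\mathbb F^{\mu\cup E}$, with the $y_d$ as coordinates. Since the network is acyclic, each choice of messages and errors produces exactly one point of $V$, edge by edge. Equivalently,

$$
\text{the forms } y_m\ (m\in\mu)\text{ and } z_e\ (e\in E)\text{ are a basis of }V^*. \tag{2}
$$

It is a standing assumption of [1, Section II] that no edge has zero global encoding vector. That is:

**(N)** For each edge $e$, the form $y_e$ is nonzero at some point where all the errors vanish.

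A code is *β-error detecting* if each sink can recover its demands whenever the errors are confined to a known set of at most β edges. We may enlarge that set to size β. By linearity, we may subtract two points that the sink cannot distinguish. The definition thus becomes the following, which is condition (4) of [1]:

**(D)** For each sink $t$ and each $P\subseteq E$ with $|P|=\beta$, the forms $y_m$ $(m\in D_t)$ vanish wherever all the forms $y_e$ $(e\in E_t)$ and $z_e$ $(e\notin P)$ vanish.

### Matroids

Let $M$ be a matroid of rank $N$ on $n+2|E|$ elements, with rank function $r$ and closure operator $\operatorname{cl}$. The network is *matroidal β-error detecting* for $M$ if there are elements $f(d)$ $(d\in\mu\cup E)$ and $b_e$ $(e\in E)$ of $M$ satisfying the following conditions.

**(A)** The $N$ elements $f(m)$ $(m\in\mu)$ and $b_e$ $(e\in E)$ are distinct and form a basis.

**(B1)** For each edge $e$, we have $f(e)\notin\operatorname{cl}\{b_d:d\in E\}$.

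**(B2)** For each edge $e$, the element $f(e)$ lies in $\operatorname{cl}\big(f(\operatorname{In}(e))\cup\{b_e\}\big)$ but not in $\operatorname{cl}\big(f(\operatorname{In}(e))\big)$.

**(C)** For each sink $t$ and each $P\subseteq E$ with $|P|=\beta$,
$$f(D_t)\subseteq\operatorname{cl}\big(f(E_t)\cup\{b_e:e\notin P\}\big).$$

This is [1, Definition 16], with (B2) as discussed in Section 4. In [1], condition (C) is written as
$$r_{M/T}\big(f(E_t)\cup f(D_t)\big)=r_{M/T}\big(f(E_t)\big),\qquad T=\{b_e:e\notin P\}.$$
The two forms agree because $r_{M/T}(X)=r(X\cup T)-r(T)$. (The image of $f$ avoids $T$ by (A) and (B1).)

> **Theorem (Prasad–Rajan).** A network is matroidal β-error detecting for some $\mathbb F$-representable matroid if and only if it has a scalar linear β-error detecting code over $\mathbb F$, that is, a code satisfying (N) and (D).

## 3. Proof

For a code $k$, let $M(k)$ be the vector matroid of the $n+2|E|$ labelled forms $y_d$ and $z_e$. It has rank $N$. Put $f(d)=y_d$ and $b_e=z_e$.

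**Step 1.** *The matroid $M(k)$ satisfies* (A) *and* (B2). *It satisfies* (B1) *if and only if $k$ satisfies* (N), *and it satisfies* (C) *if and only if $k$ satisfies* (D).

Condition (A) is (2). Condition (B2) follows from (1) and the fact that the coordinate $y_e$ is not a combination of other coordinates.

The common zeros of a set $X$ of linear forms are a subspace of codimension $\dim\operatorname{span}X$. Adding a form to $X$ therefore preserves the span exactly when it preserves the common zeros. In other words,

$$
\ell\in\operatorname{span}X\iff \ell\text{ vanishes wherever all of }X\text{ vanishes}. \tag{3}
$$

With $X=\{z_d:d\in E\}$, this turns (B1) into (N). With $X=\{y_e:e\in E_t\}\cup\{z_e:e\notin P\}$, it turns (C) into (D). This proves Step 1, and with it the "if" direction.

**Step 2.** *A representable matroid satisfying the four conditions yields a code satisfying* (N) *and* (D).

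Represent $M$ in an $N$-dimensional $\mathbb F$-space $W$. Let $u_d$ represent $f(d)$, and let $w_e$ represent $b_e$. By (B2), for each edge $e$ we can write

$$
u_e=\sum_{d\in\operatorname{In}(e)}k_{de}\,u_d+c_e w_e,\qquad c_e\ne0. \tag{4}
$$

Take these coefficients $k_{de}$ as the code.

By (4), every $w_e$ lies in the span of the $u_d$. By (A), the $N$ vectors $u_d$ therefore span $W$, so they are a basis. Comparing (4) with (1), the isomorphism $W\to V^*$ that sends each $u_d$ to $y_d$ sends $w_e$ to $z_e/c_e$.

Isomorphisms and nonzero scalings preserve membership in spans. Hence (B1) and (C) pass from $M$ to $M(k)$. By Step 1, $k$ satisfies (N) and (D). ∎

## 4. The printed form of (B2)

This section concerns the statement of the theorem and is not needed for the proof. Put $I_e=f(\operatorname{In}(e))$. The condition displayed in [1] is

$$
r(I_e\cup\{f(e),b_e\})=r(I_e\cup\{b_e\})=r(I_e)+1. \tag{B2$'$}
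$$

It says that $f(e)\in\operatorname{cl}(I_e\cup\{b_e\})$ and $b_e\notin\operatorname{cl}(I_e)$. Our (B2) implies both, since $b_e\in\operatorname{cl}(I_e)$ would make the two closures in (B2) equal. Thus (B2) is exactly (B2′) together with
$$f(e)\notin\operatorname{cl}(I_e).$$

This extra requirement says that the error on an edge actually affects that edge. It is evidently intended in [1]. The "if" part there verifies it explicitly when checking (B2), and the "only if" part uses it in asserting that "because of Condition (B2), we must have $a_{j,j}=a'_{j,j}\neq0$". Without it, the definition does not depend on β at all.

**Proposition.** *For any $0\le\beta<|E|$, conditions* (A), (B1), (B2′) *and* (C) *hold for some $\mathbb F$-representable matroid if and only if the network has a scalar linear solution over $\mathbb F$ in the absence of errors, satisfying* (N).

*Proof.* In terms of global encoding vectors, such a solution is a family $g_d$ $(d\in\mu\cup E)$ in an $n$-dimensional space $U$ such that:

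1. the $g_m$ $(m\in\mu)$ are a basis of $U$;
2. $g_e\ne0$ for every edge $e$;
3. $g_e\in\operatorname{span}\{g_d:d\in\operatorname{In}(e)\}$ for every edge $e$;
4. $g_m\in\operatorname{span}\{g_e:e\in E_t\}$ for every sink $t$ and every $m\in D_t$.

Given such a family, work in $U\oplus\mathbb F^E$. Represent $f(d)$ by $g_d$, and $b_e$ by the $e$-th unit vector of $\mathbb F^E$. The resulting matroid has the required size and rank. Since no $b_e$ lies in $U$, properties 1–4 give (A), (B1), (B2′) and (C), respectively.

Conversely, given a representation, let $g_d$ be the image of $f(d)$ modulo the span of all the $b_e$. Then (A), (B1), (B2′) and (C) give properties 1–4, respectively. ∎

For example, send one message $m$ along a path with edges $e_1,e_2$, and take $\beta=1$. Forwarding solves the error-free problem, so the printed conditions hold. But for every code, the point
$$y_m=1,\qquad y_{e_1}=k_{me_1},\qquad y_{e_2}=0$$
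violates (D) for $P=\{e_2\}$. So the theorem is false with (B2′) in place of (B2).

The index-coding definition in [4] avoids this problem by using a symmetric condition, which here would read
$$\operatorname{cl}(I_e\cup\{f(e)\})=\operatorname{cl}(I_e\cup\{b_e\})\quad\text{for all } e.$$
Given (A), this is equivalent to our (B2). It follows from (B2) by the exchange property. Conversely, it forces the $N$ elements $f(d)$ to span $M$. They are then distinct and independent, so $f(e)\notin\operatorname{cl}(I_e)$.

## 5. Consequences and comparison

**Error correction.** Suppose $2\alpha<|E|$. The differences of two error vectors of weight at most α are exactly the vectors of weight at most $2\alpha$. So a code corrects α errors at unknown positions if and only if it satisfies (D) with $\beta=2\alpha$. This gives the error-correcting version of the theorem [1, Corollary 1].

**Other error patterns.** Step 1 matches (B1) with (N) one edge at a time, and (C) with (D) one pair $(t,P)$ at a time. The theorem therefore remains true if (B1) and (N) are both dropped. It also remains true if each sink has its own arbitrary family of error patterns $P$.

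**Networks with cycles.** Allow any finite directed multigraph without loops. Call $k$ a code when (2) holds, that is, when messages and errors determine the edge symbols uniquely. This is an algebraic notion, with no assertion about delays or causality. The theorem then holds as stated. Step 1 is unchanged. In Step 2, the coefficients satisfy (2) because the isomorphism carries the basis in (A) to the forms $y_m$ and $z_e/c_e$.

**Why the proof is shorter.** Let $A$ and $K$ be the matrices of message-to-edge and edge-to-edge coefficients. With columns in the order $y_m,z_e,y_e$, the representations of $M(k)$ used in [1] and here are, respectively,

$$
\begin{pmatrix}I&0&A(I-K)^{-1}\\0&I&(I-K)^{-1}\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}I&-A&0\\0&I-K&I\end{pmatrix}.
$$

Entries of the first matrix are sums over paths, and most of the converse in [1] goes into showing that a given representation has this form. Entries of the second are the local coefficients themselves, which (B2) supplies directly.
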